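\documentclass{amsart}

\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}
\title[Indeterminates and Relational Constraints]
{On the Number of Indeterminates Needed to Describe
Closed Sets of Relational Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couceiro and Foldes described the Galois closed sets of $A$-to-$B$ relational constraints by means of
conjunctive minors with arbitrarily many indeterminates. We show that fewer than $\kappa$ indeterminates
suffice if and only if $A$ is countable, or $|A|<\kappa$, or every open cover of $B^A$ has a subcover of
size less than $\kappa$. In all other cases no rules with fewer than $\kappa$ premises can replace
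conjunctive minors. In particular, simple minors suffice exactly when $A$ is countable or $B$ is finite,
and the bound $|A|$ in the theorem of Szab\'o and P\"oschel is optimal for every uncountable set $A$.
\end{abstract}

\maketitle

\section{Background and Basic Concepts}

The sets of relations on a finite set that are closed in the Galois connection between operations and
relations were identified by Geiger \cite{G} and by Bodnarchuk, Kalu\v{z}nin, Kotov and Romov \cite{BK}.
Szab\'o \cite{Sz} and P\"oschel \cite{Po1,Po2} treated arbitrary sets, at the price of a local closure
condition and of rules that combine infinitely many relations along infinitely many existentially
quantified variables. For functions $A^n\rightarrow B$ one works instead with pairs of relations, called
constraints. Pippenger \cite{Pi} described the closed sets of constraints for finite $A$ and $B$ in terms
of simple minors, relaxations and intersections of consequents. Couceiro and Foldes
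\cite[Theorem 2]{CF} did so for all $A$ and $B$. They added local closure and replaced simple minors by
conjunctive minors, in which the set of quantified variables, or indeterminates, is unrestricted.
Later work, such as \cite{C} and \cite{Be}, uses schemes of the same generality.

For infinite $A$ the argument in \cite{CF} uses $|A|$ indeterminates. In the other direction, an example
in \cite[Section 4]{CF} shows that simple minors are not enough when $B$ is infinite and $|A|>|B|$. This
leaves open how many indeterminates are really required, and whether rules of some other form would do
better. For the Galois connection between relations and automorphisms the latter question was studied by
B\"orner, Goldstern and Shelah \cite{BGS}. There, in the presence of arbitrary intersections, rules with
finitely many premises fail on a set of size $\aleph_1$, but rules with countably many premises always
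suffice.

Here we answer both questions for constraints, for all $A$ and $B$ and every infinite cardinal $\kappa$.
Our main result, Theorem~\ref{main}, says that the description in \cite{CF} remains valid with fewer than
$\kappa$ indeterminates precisely when $A$ is countable, or $|A|<\kappa$, or the power $B^A$ of the
discrete space $B$ is finally $\kappa$-compact. When this condition fails, local closure and intersection
of consequents cannot be completed to a description by any rules with fewer than $\kappa$ premises.
Theorem~\ref{rel} gives the corresponding result for relations and operations.

We work in ZFC, and ``countable'' includes ``finite''. Throughout, $A$ and $B$ are non-empty sets and
$\kappa$ is an infinite cardinal. Our terminology follows \cite{CF}. A positive integer $m$ is identified
with $\{0,\ldots,m-1\}$, an $m$-tuple is a map defined on $m$, and composition is written as juxtaposition.

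A \emph{$B$-valued partial function on $A$} of arity $n\geq 1$ is a map $p:D\rightarrow B$ with
$D\subseteq A^n$. If $D=A^n$ we speak simply of a \emph{function}. An $m$-ary \emph{constraint}, $m\geq 1$,
is a pair $(R,S)$ with \emph{antecedent} $R\subseteq A^m$ and \emph{consequent} $S\subseteq B^m$. Let
$M=({\bf a}^1\ldots{\bf a}^n)$ be an $m\times n$ matrix over $A$ with columns
${\bf a}^1,\ldots,{\bf a}^n$. We write $M\prec R$ if these columns lie in $R$. If the rows of $M$ lie in
$\dom p$, then $pM$ is the $m$-tuple obtained by applying $p$ to each row. We say that $p$ \emph{satisfies}
$(R,S)$ if $pM\in S$ whenever $M\prec R$ and $pM$ is defined. Every partial function satisfies the
\emph{equality constraint} $(=_A,=_B)$ and the \emph{empty constraint} $(\emptyset,\emptyset)$; the latter
is regarded as having every arity.

A set $\mathcal{T}$ of constraints is \emph{characterized} by a set $\mathcal{F}$ of functions or partial
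functions if it consists of the constraints satisfied by all members of $\mathcal{F}$. We denote by
$\overline{\mathcal{T}}$ the set characterized by the (total) functions that satisfy all members of
$\mathcal{T}$. Thus $\mathcal{T}$ is characterized by some set of functions if and only if
$\overline{\mathcal{T}}=\mathcal{T}$, and in that case $\mathcal{T}$ is called \emph{Galois closed}.

The constraint $(R,S)$ is a \emph{relaxation} of a constraint $(R_0,S_0)$ of the same arity if
$R\subseteq R_0$ and $S\supseteq S_0$. \emph{Intersecting consequents} is the passage from a non-empty,
possibly infinite, family $(R,S_j)_{j\in J}$ of constraints of the same arity to $(R,\bigcap_{j}S_j)$.
A set of constraints is \emph{locally closed} if it contains $(R,S)$ as soon as it contains all
relaxations of $(R,S)$ with finite antecedent.

A \emph{scheme} with target $m$ is a non-empty family $H=(h_j)_{j\in J}$ of maps
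$h_j:n_j\rightarrow m\cup V$, where the $n_j$ are positive integers and $V$ is a set of
\emph{indeterminates} disjoint from $m$. The \emph{tight minor via $H$} of a family of relations
$R_j\subseteq A^{n_j}$ is the relation
\begin{displaymath}
\{u|_m \;:\; u\in A^{m\cup V} \textrm{ and } uh_j\in R_j \textrm{ for all } j\in J\}.
\end{displaymath}
The tight minor via $H$ of a family of constraints is formed by doing this on $A$ for the antecedents and
on $B$ for the consequents. It is a \emph{simple minor} if $|J|=1$. Its relaxations are the
\emph{conjunctive minors via $H$} of the family. A function that satisfies a family of constraints also
satisfies its conjunctive minors \cite[Lemma 1]{CF}. We call a conjunctive minor a \emph{$\kappa$-minor}
if $|V|<\kappa$; no bound is placed on $J$.

We shall compare Galois closure with two weaker properties. A set $\mathcal{T}$ of constraints is
\begin{itemize}
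\item[(a)] \emph{$\kappa$-closed} if it is locally closed, contains the equality and the empty
constraints, and is closed under formation of $\kappa$-minors;
\item[(b)] \emph{$\kappa$-saturated} if it is locally closed, is closed under intersecting consequents,
and contains $\overline{\mathcal{T}_0}$ for every $\mathcal{T}_0\subseteq\mathcal{T}$ with
$|\mathcal{T}_0|<\kappa$.
\end{itemize}
Galois closed sets have both properties. The last requirement in (b) says that $\mathcal{T}$ obeys every
rule with fewer than $\kappa$ premises that is obeyed by all Galois closed sets.

Closure under $\aleph_0$-minors amounts to closure under Pippenger's operations. Indeed, simple minors,
relaxations and intersections of consequents are $\aleph_0$-minors. Conversely, if $V$ is finite, we may
regard $m\cup V$ as an arity and replace each $(R_j,S_j)$ by its simple minor of that arity via $h_j$. We
then restrict the antecedents to their intersection, intersect the consequents, take the simple minor that
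projects onto $m$, and relax.

Finally, a topological space is \emph{finally $\kappa$-compact} if each of its open covers has a subcover
of cardinality less than $\kappa$. Products of sets carry the product of the discrete topologies.

\section{Sets of Relational Constraints Characterized by Extensible Families}

Let $X$ and $C$ be non-empty sets, and let $P$ be a set of maps from non-empty finite subsets of $X$ to
$C$. A map $s$ from a subset of $X$ to $C$ is \emph{admissible} for $P$ if all its restrictions to
non-empty finite sets belong to $P$. We call $P$ a \emph{$\kappa$-extensible family on $(X,C)$} if, for all
$p\in P$ and $Y\subseteq X$ with $|Y|<\kappa$, there is an admissible extension of $p$ to $\dom p\cup Y$.
Taking $Y=\emptyset$ we see that such a family contains the non-empty restrictions of its members.
A set of $B$-valued partial functions on $A$ is \emph{$\kappa$-extensible} if, for each $n$, its $n$-ary
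members form a $\kappa$-extensible family on $(A^n,B)$.

\begin{theorem}\label{ext}
Let $A$ and $B$ be non-empty sets and $\kappa$ an infinite cardinal. For a set $\mathcal{T}$ of
$A$-to-$B$ constraints, the following two statements are equivalent:
\begin{itemize}
\item[(i)] $\mathcal{T}$ is $\kappa$-closed;
\item[(ii)] $\mathcal{T}$ is characterized by a $\kappa$-extensible set of partial functions.
\end{itemize}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: Let $\mathcal{F}$ be $\kappa$-extensible and characterize $\mathcal{T}$. The equality
and empty constraints are in $\mathcal{T}$. If $p\in\mathcal{F}$ violates $(R,S)$ on a matrix $M$, then it
violates $(F,S)$, where $F$ is the set of columns of $M$. Hence $\mathcal{T}$ is locally closed.

Let $(R,S)$ be an $m$-ary $\kappa$-minor of members $(R_j,S_j)$ of $\mathcal{T}$ via maps
$h_j:n_j\rightarrow m\cup V$. Let $p\in\mathcal{F}$ be $n$-ary, and let
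$M=({\bf a}^1\ldots{\bf a}^n)\prec R$ have its rows in $\dom p$. Extend each ${\bf a}^i$ to a map
$u_i:m\cup V\rightarrow A$ with $u_ih_j\in R_j$ for all $j$. Define $w:m\cup V\rightarrow A^n$ by
$w(x)=(u_1(x)\ldots u_n(x))$, and let $s$ be an admissible extension of $p$ to $\dom p\cup w[V]$. For each
$j$, the matrix $M_j$ with rows $w(h_j(t))$, $t\in n_j$, has its columns in $R_j$. The restriction of $s$
to these rows is in $\mathcal{F}$, so $swh_j=sM_j\in S_j$. Therefore $pM=(sw)|_m$ belongs to $S$.

$(i)\Rightarrow(ii)$: Let $\mathcal{F}$ consist of all partial functions with non-empty finite domain that
satisfy every member of $\mathcal{T}$.

We first show that $\mathcal{F}$ is $\kappa$-extensible. Let $p\in\mathcal{F}$ have domain
$D\subseteq A^n$, let $m=|D|$, and let $Y\subseteq A^n$ with $|Y|<\kappa$. Choose a set $V$ and a bijection
$w:m\cup V\rightarrow D\cup Y$ with $w[m]=D$; then $|V|<\kappa$. For $h:k\rightarrow m\cup V$ let $M_h$ be
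the $k\times n$ matrix with rows $w(h(t))$, $t\in k$. Let $(R_j,S_j,h_j)_{j\in J}$ list all triples in
which $(R_j,S_j)\in\mathcal{T}$, the map $h_j$ sends the arity of this constraint to $m\cup V$, and
$M_{h_j}\prec R_j$. The equality constraint together with a constant map is such a triple, so
$J\neq\emptyset$. The tight minor $(R,S)$ of $(R_j,S_j)_{j\in J}$ via $(h_j)_{j\in J}$ is in $\mathcal{T}$.

Let $M$ be the matrix with rows $w(0),\ldots,w(m-1)$. The $n$ coordinate maps of $w$ witness that
$M\prec R$, so $pM\in S$. Thus $pM$ extends to a map $u:m\cup V\rightarrow B$ with $uh_j\in S_j$ for all
$j$. The map $s=uw^{-1}$ extends $p$ to $D\cup Y$. Every matrix with rows in $D\cup Y$ has the form $M_h$,
and $sM_h=uh$. By the choice of $J$ it follows that $s$ satisfies all members of $\mathcal{T}$, and so $s$
is admissible.

It remains to find, for an $m$-ary constraint $(R,S)\notin\mathcal{T}$, a member of $\mathcal{F}$ that
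violates it. As $\mathcal{T}$ is locally closed and closed under relaxations, $(F,S)\notin\mathcal{T}$ for
some finite $F\subseteq R$. As the empty constraint is in $\mathcal{T}$, we have $F\neq\emptyset$. Let $M$
be a matrix whose columns list $F$. If rows $t$ and $t'$ of $M$ are equal (we allow $t=t'$), then
\begin{equation}\label{eq}
(F,\{{\bf b}\in B^m:{\bf b}(t)={\bf b}(t')\})\in\mathcal{T},
\end{equation}
since this is a relaxation of a simple minor of the equality constraint. In particular there are relations
$S'$ with $(F,S')\in\mathcal{T}$. Let $S_0$ be their intersection. Then $(F,S_0)\in\mathcal{T}$, so we can
pick ${\bf b}\in S_0\setminus S$. By (\ref{eq}) there is a partial function $p$, defined on the set of rows
of $M$, with $pM={\bf b}$. It violates $(R,S)$.

To see that $p\in\mathcal{F}$, let $(R',S')\in\mathcal{T}$ be $k$-ary and let $N\prec R'$ have its rows in
$\dom p$. Choose $h:k\rightarrow m$ so that row $t$ of $N$ is row $h(t)$ of $M$. The simple minor of
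$(R',S')$ via $h$ is in $\mathcal{T}$ and its antecedent contains $F$. Hence its consequent contains $S_0$,
which gives $pN={\bf b}h\in S'$.
\end{proof}

Extensible families, which correspond to $\kappa=\aleph_0$, were introduced in \cite{CF}, and
$(ii)\Rightarrow(i)$ for that case is essentially \cite[Proposition 1]{CF}. When $\kappa>|A|$ the partial
functions in (ii) extend to admissible total ones, and Theorem~\ref{ext} becomes \cite[Theorem 2]{CF}.

\section{Extensible Families and Compactness of Powers}

Theorem~\ref{ext} leads us to ask when the members of a $\kappa$-extensible family extend to total
admissible maps. The positive cases come from compactness and from the method of successive extensions
used in \cite{G} and \cite{Pi}.

\begin{proposition}\label{pos}
Suppose that $X$ is countable, or $|X|<\kappa$, or $C^X$ is finally $\kappa$-compact. Then every member of
a $\kappa$-extensible family on $(X,C)$ has an admissible extension to $X$.
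\end{proposition}

\begin{proof}
Let $p$ belong to such a family $P$. The case $|X|<\kappa$ is immediate. If $X$ is countable, extend $p$
within $P$ by one point at a time and take the union.

Suppose that $C^X$ is finally $\kappa$-compact and that $p$ has no admissible extension to $X$. Then $C^X$
is covered by the open set of maps not extending $p$, together with the open sets $\{f:f|_D\notin P\}$ for
non-empty finite $D\subseteq X$. Fewer than $\kappa$ of the sets $D$ are needed, and their union $Y$ has
size less than $\kappa$. Take an admissible extension of $p$ to $\dom p\cup Y$ and extend it arbitrarily to
$X$. The resulting map is not covered, a contradiction.
\end{proof}

By a \emph{$\kappa$-obstruction on $(I,C)$} we mean a non-empty $\kappa$-extensible family on $(I,C)$ for
which no map $I\rightarrow C$ is admissible. For example, if $C$ is infinite and $|I|>|C|$, the finite
injections form a $|C|^+$-obstruction. This is the idea of the example in \cite{CF}, and it does not reach
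beyond $|C|^+$.

An open cover with no small subcover gives a set of forbidden finite maps, any few of which can be avoided
simultaneously. The maps avoiding them need not form an extensible family, because a single value may
already be fatal. In the next lemma we therefore represent the value at a point by a term that occurs very
often in a long sequence. No finite part of the sequence reveals anything about it.

\begin{lemma}\label{hide}
Let $\lambda$ be an uncountable cardinal and $\mu$ an infinite cardinal. Let $(L_x)_{x\in X}$ be a family
of non-empty sets with $|X|\leq\lambda$, and with $|L_x|\leq\mu$ and $|L_x|<\lambda$ for all $x$. If
$\prod_{x\in X}L_x$ is not finally $\kappa$-compact, then there is a $\kappa$-obstruction on some $(I,C)$
with $|I|\leq\lambda$ and $|C|\leq\mu$.
\end{lemma}

\begin{proof}
Fix an open cover with no subcover of size less than $\kappa$. Let $Q$ be the set of maps $q$, defined on
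non-empty finite subsets of $X$ and with $q(x)\in L_x$, such that the set of extensions of $q$ in the
product lies within one member of the cover. Then every $u\in\prod_xL_x$ extends a member of $Q$, but for
each $Q_0\subseteq Q$ with $|Q_0|<\kappa$ some $u\in\prod_xL_x$ extends no member of $Q_0$.

Let $\Gamma$ be the set of all maps $c$ of the form $c(x)=(q(x),r(x))$, $x\in\dom q$, where $q\in Q$ and
$r:\dom q\rightarrow\omega$. We write $q=q_c$. Note that $|\Gamma|\leq\lambda$. Put
\begin{displaymath}
\mu_x=\max(|L_x|,\aleph_0)\qquad\textrm{and}\qquad \mu_c=\max\{\mu_x:x\in\dom c\}.
\end{displaymath}
These cardinals are at most $\mu$, and their successors are at most $\lambda$. Let $I$ be the disjoint
union of the sets
\begin{displaymath}
\{(x,\alpha):x\in X,\ \alpha<\mu_x^+\}\qquad\textrm{and}\qquad
\{(c,\alpha):c\in\Gamma,\ \alpha<\mu_c^+\},
\end{displaymath}
so that $|I|\leq\lambda$. Call a map $s$ defined on a subset of $I$ \emph{correct} if the following hold:
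\begin{itemize}
\item[(a)] each value $s(x,\alpha)$ lies in $L_x\times\omega$, and each value $s(c,\alpha)$ is a pair
$(x,\xi)$ with $x\in\dom c$ and $\xi<\mu_x$;
\item[(b)] for fixed $c$, all defined values $s(c,\alpha)$ have the same first component, which we say is
\emph{assigned} to $c$ by $s$;
\item[(c)] if $x$ is assigned to $c$, and $\alpha\neq\beta$ satisfy $s(x,\alpha)=s(x,\beta)=c(x)$, then
$s(c,\alpha)\neq s(c,\beta)$ whenever both are defined.
\end{itemize}
By (a), each point of $I$ has at most $\mu$ possible values. After relabelling these separately at each
point, we may regard all values as elements of one set $C$ of size $\mu$. Let $P$ be the set of correct
maps with non-empty finite domain. It is non-empty. A failure of (a), (b) or (c) involves at most four
points, so the maps admissible for $P$ are exactly the correct ones.

\emph{Claim 1.} $P$ is $\kappa$-extensible.

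{\sl Proof of Claim 1.} Let $p\in P$ and $Y\subseteq I$ with $|Y|<\kappa$. Let $\Gamma_1$ be the finite set
of those $c$ for which some $(c,\alpha)$ is in $\dom p$. Let $\Gamma_2$ be the set of those
$c\notin\Gamma_1$ for which some $(c,\alpha)$ is in $Y$. As $|\Gamma_2|<\kappa$, there is
$u\in\prod_xL_x$ that extends no $q_c$ with $c\in\Gamma_2$. For each $x\in X$ choose $n_x<\omega$ so that
$t_x=(u(x),n_x)$ differs from $c(x)$ for all $c\in\Gamma_1$ with $x\in\dom c$. For $c\in\Gamma_1$ let $x_c$
be the point assigned to $c$ by $p$. For $c\in\Gamma_2$ choose $x_c\in\dom c$ with $q_c(x_c)\neq u(x_c)$.
In both cases $c(x_c)\neq t_{x_c}$.

We now extend $p$ to a map $s$. First put $s(x,\alpha)=t_x$ for all $x\in X$ and $\alpha<\mu_x^+$ with
$(x,\alpha)\notin\dom p$. Then for $c\in\Gamma_1\cup\Gamma_2$,
\begin{displaymath}
Z_c=\{\alpha:s(x_c,\alpha)=c(x_c)\}=\{\alpha:p(x_c,\alpha)=c(x_c)\}
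\end{displaymath}
is finite. Since $p$ is correct, $\alpha\mapsto p(c,\alpha)$ takes its values in the infinite set
$\{x_c\}\times\mu_{x_c}$, and it is injective on the part of $Z_c$ where it is defined. We can therefore
extend it to a map $\alpha\mapsto s(c,\alpha)$ from $\mu_c^+$ to $\{x_c\}\times\mu_{x_c}$ that is injective
on $Z_c$. The resulting $s$ is correct and its domain contains $\dom p\cup Y$. This proves Claim 1.

\emph{Claim 2.} No map defined on all of $I$ is correct.

{\sl Proof of Claim 2.} Suppose that $s$ is one. For each $x\in X$ we have $|L_x\times\omega|=\mu_x$, so
there is a pair $(u(x),n_x)$ that equals $s(x,\alpha)$ for $\mu_x^+$ many $\alpha$. The map $u$ extends
some $q\in Q$. Define $c\in\Gamma$ by $c(x)=(u(x),n_x)$ for $x\in\dom q$, and let $x$ be the point assigned
to $c$ by $s$. By (c), the map $\alpha\mapsto s(c,\alpha)$ sends a set of size $\mu_x^+$ injectively into
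$\{x\}\times\mu_x$. This is impossible, and the lemma follows.
\end{proof}

\begin{lemma}\label{diag}
For every uncountable cardinal $\lambda$ there is a $\lambda$-obstruction on some $(I,C)$ with
$|I|\leq\lambda$ and $|C|\leq\lambda$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ is regular. Let $C=\lambda$, and let $I$ be the disjoint union of
$\lambda\setminus\omega$ and $\lambda$. A map from a subset of $I$ to $C$ is then a pair $(g,b)$ of partial
maps, defined on subsets of $\lambda\setminus\omega$ and of $\lambda$, respectively. Call it correct if
$g(\alpha)<\alpha$ for all $\alpha\in\dom g$, and $\alpha<b(g(\alpha))$ whenever the right-hand side is
defined. Let $P$ be the set of non-empty finite correct pairs. Again the admissible pairs are the correct
ones.

Given $(g,b)\in P$ and $Y\subseteq I$ with $|Y|<\lambda$, choose $n\in\omega\setminus\dom b$, and choose
$\gamma<\lambda$ above all ordinals occurring in $\dom g$ or in $Y$. At the new points of $Y$ give $g$ the
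value $n$ and $b$ the value $\gamma$. The extension is correct, so $P$ is $\lambda$-extensible. If a correct
pair were total, then by Fodor's theorem \cite[Theorem 8.7]{J} the regressive map $g$ would have a constant
value $\xi$ on an unbounded subset of $\lambda$. But $b(\xi)$ bounds this subset. Hence $P$ is a
$\lambda$-obstruction.

Suppose now that $\lambda$ is singular, of cofinality $\theta$, and let $(\lambda_\eta)_{\eta<\theta}$ be
infinite cardinals below $\lambda$ with supremum $\lambda$. Let $X$ consist of a point $*$, with
$L_*=\theta$, and of the pairs $(\eta,\beta)$ with $\eta<\theta$ and $\beta<\lambda_\eta^+$, with
$L_{(\eta,\beta)}=\lambda_\eta$. By the pigeonhole principle, $\prod_xL_x$ is covered by the open sets
\begin{displaymath}
\{u:u(*)=\eta \textrm{ and } u(\eta,\beta)=u(\eta,\gamma)\},\qquad
\eta<\theta,\quad\beta<\gamma<\lambda_\eta^+ .
\end{displaymath}
Given $\nu<\lambda$ of these sets, choose $\eta$ with $\lambda_\eta\geq\nu$. There is a point $u$ with
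$u(*)=\eta$ that takes distinct values at the at most $\lambda_\eta$ pairs $(\eta,\beta)$ mentioned in the
given sets, and $u$ belongs to none of them. So the product is not finally $\lambda$-compact, and
Lemma~\ref{hide} applies with $\kappa=\mu=\lambda$.
\end{proof}

\begin{proposition}\label{neg}
Suppose that $A$ is uncountable, $|A|\geq\kappa$, and $B^A$ is not finally $\kappa$-compact. Then $B$ is
infinite, and there is a $\kappa$-obstruction on some $(I,C)$ with $|I|\leq|A|$ and $|C|\leq|B|$.
\end{proposition}

\begin{proof}
The set $B$ is infinite by Tychonoff's theorem. If $|B|<|A|$, apply Lemma~\ref{hide} with $\lambda=|A|$,
$\mu=|B|$, $X=A$ and $L_x=B$. If $|B|\geq|A|$, apply Lemma~\ref{diag} with $\lambda=|A|$, and note that a
$\lambda$-obstruction is a $\kappa$-obstruction because $\kappa\leq\lambda$.
\end{proof}

Compactness principles without an extension requirement have long been connected with large cardinals;
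see \cite{L} and \cite{U} for powers of discrete spaces, and \cite{FH} for list colourings and
homomorphisms. The point of Lemma~\ref{hide} is that failures of compactness survive when extensibility is
imposed, whether $\kappa$ is regular or singular.

\section{Comparison of Closures Based on Few and Many Indeterminates}

We begin by relating the two closure properties of Section 1.

\begin{lemma}\label{sat}
Every $\kappa$-saturated set of constraints is $\kappa$-closed.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be $\kappa$-saturated. Using subsets $\mathcal{T}_0$ with at most one element, we see
that $\mathcal{T}$ contains the equality and empty constraints and is closed under simple minors and
relaxations. Consider members $(R_j,S_j)$ of $\mathcal{T}$ and a scheme $H$ of maps
$h_j:n_j\rightarrow m\cup V$ with $|V|<\kappa$. Fewer than $\kappa$ sets $E$ occur as ranges of the $h_j$,
since these are finite subsets of $m\cup V$. For each such $E$ fix a bijection $g_E:|E|\rightarrow E$. Form
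the simple minors of the $(R_j,S_j)$ via $g_E^{-1}h_j$, for all $j$ such that $h_j$ has range $E$. Let $R_E$
and $S_E$ be the intersections of their antecedents and of their consequents. Then
$(R_E,S_E)\in\mathcal{T}$. The tight minor of the $(R_j,S_j)$ via $H$ equals the tight minor of the
$(R_E,S_E)$ via $(g_E)_E$. The latter family has fewer than $\kappa$ members, so this tight minor and its
relaxations are in $\mathcal{T}$.
\end{proof}

An obstruction immediately yields a $\kappa$-closed set that is not Galois closed. To obtain a
$\kappa$-saturated one we must also prevent a single constraint from expressing too much of the obstruction.
We achieve this by placing the obstruction on a matching in $A^2$.

Let $P$ be a $\kappa$-obstruction on $(I,C)$, where $C\subseteq B$. Let $a_i$ and $a'_i$, $i\in I$, be
pairwise distinct elements of $A$, and put $U=\{a_i:i\in I\}$ and $U'=\{a'_i:i\in I\}$. Let
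$e:A\rightarrow B$ be a map with $e[U\cup U']\cap C=\emptyset$. Call a binary partial function $p$
\emph{standard} if, for all $(x,y)\in\dom p$,
\begin{displaymath}
p(x,y)\in C \ \textrm{ if } (x,y)\in U\times U',\qquad p(x,y)=e(x)\ \textrm{ otherwise.}
\end{displaymath}
Its \emph{trace} is the map $p^*(i)=p(a_i,a'_i)$, defined for those $i$ with $(a_i,a'_i)\in\dom p$. Let
$\mathcal{F}_P$ be the set of standard partial functions with non-empty finite domain whose trace, possibly
empty, is admissible for $P$. Let $\mathcal{T}_P$ be the set of constraints characterized by
$\mathcal{F}_P$.

For a tuple ${\bf y}$ of $m\geq 1$ distinct elements of $I$, write
${\bf a}_{\bf y}=(a_{{\bf y}(t)}\mid t\in m)$ and ${\bf a}'_{\bf y}=(a'_{{\bf y}(t)}\mid t\in m)$, and put
\begin{displaymath}
R_{\bf y}=\{{\bf a}_{\bf y},{\bf a}'_{\bf y}\},\qquad
S_{\bf y}=\{e{\bf a}_{\bf y},e{\bf a}'_{\bf y}\}\cup\{q{\bf y}:q\in P,\ \dom q={\bf y}[m]\}.
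\end{displaymath}

\begin{proposition}\label{transfer}
The set $\mathcal{T}_P$ is $\kappa$-saturated and contains all the constraints $(R_{\bf y},S_{\bf y})$.
For each $i\in I$, the unary constraint $(\{a_i,a'_i\},\{e(a_i),e(a'_i)\})$ is not in $\mathcal{T}_P$, but
it is satisfied by every function that satisfies all the $(R_{\bf y},S_{\bf y})$. In particular,
$\mathcal{T}_P$ is not Galois closed.
\end{proposition}

\begin{proof}
For $Y\subseteq I$, call a total function $f:A^2\rightarrow B$ \emph{$Y$-good} if it is standard and
$f^*|_Y$ is admissible. A $Y$-good function is $Y'$-good for all $Y'\subseteq Y$.

\emph{Claim 3.} For each $(R,S)\in\mathcal{T}_P$ there is a finite $Y\subseteq I$ such that all $Y$-good
functions satisfy $(R,S)$.

{\sl Proof of Claim 3.} Let $(R,S)$ be an $m$-ary counterexample. For $k<\omega$ we can recursively choose
tuples ${\bf r}^k,{\bf s}^k\in R$ and a $Y_k$-good function $f_k$ with $f_k({\bf r}^k\,{\bf s}^k)\notin S$,
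where
\begin{displaymath}
Y_k=\{i\in I: a'_i \textrm{ is an entry of } {\bf s}^l \textrm{ for some } l<k\}.
\end{displaymath}
These properties persist when we pass to a subsequence and recompute the $Y_k$, as this only makes them
smaller. So we may assume that, for all $t,t'\in m$,
\begin{itemize}
\item[1)] the truth values of ${\bf s}^k(t)={\bf s}^k(t')$ and of ${\bf s}^k(t)\in U'$ do not depend on $k$;
\item[2)] the sequence $({\bf s}^k(t))_{k<\omega}$ is constant or injective.
\end{itemize}
There are only finitely many $a'_i$ such that $a_i$ is an entry of ${\bf r}^1$. Choose $l$ so large that
${\bf s}^l(t)$ is none of them, for every $t$ at which the sequence in 2) is injective. Consider the
matrices $M=({\bf r}^1\,{\bf s}^1)$ and $N=({\bf r}^1\,{\bf s}^l)$.

By 1), two rows of $N$ are equal if and only if the corresponding rows of $M$ are. Hence the equation
$pN=f_1M$ defines a partial function $p$ on the set of rows of $N$. Corresponding rows of $M$ and $N$ have
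the same first entry, and by 1) one lies in $U\times U'$ if and only if the other does. So $p$ is standard.
Suppose that row $t$ of $N$ is $(a_i,a'_i)$. By the choice of $l$, the sequence $({\bf s}^k(t))_k$ is
constant. Thus ${\bf s}^0(t)=a'_i$, which gives $i\in Y_1$. Also, row $t$ of $M$ is $(a_i,a'_i)$, which
gives $p^*(i)=f_1^*(i)$. It follows that $p^*$ is a restriction of $f_1^*|_{Y_1}$, and so
$p\in\mathcal{F}_P$. But $N\prec R$ and $pN=f_1M\notin S$, contrary to $(R,S)\in\mathcal{T}_P$. This proves
Claim 3.

Any set characterized by partial functions is locally closed and closed under intersecting consequents.
Let $\mathcal{T}_0\subseteq\mathcal{T}_P$ with $|\mathcal{T}_0|<\kappa$. Choose a finite set as in Claim 3
for each member of $\mathcal{T}_0$, and let $Y$ be the union of these sets, so that $|Y|<\kappa$. Let
$p\in\mathcal{F}_P$. Its trace has an admissible extension to $\dom p^*\cup Y$; if the trace is empty, we
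extend any member of $P$ and restrict to $Y$. Use this extension at the pairs $(a_i,a'_i)$ with $i\in Y$,
arbitrary values in $C$ at the remaining new points of $U\times U'$, and $e(x)$ at all other new points
$(x,y)$. This extends $p$ to a $Y$-good function $f$. Now $f$ satisfies all members of $\mathcal{T}_0$,
hence all members of $\overline{\mathcal{T}_0}$, and so does its restriction $p$. Therefore
$\overline{\mathcal{T}_0}\subseteq\mathcal{T}_P$, and $\mathcal{T}_P$ is $\kappa$-saturated.

Next let $p\in\mathcal{F}_P$ be defined on the rows of a matrix $M\prec R_{\bf y}$. If
$M=({\bf a}_{\bf y}\,{\bf a}'_{\bf y})$, then $pM=p^*{\bf y}\in S_{\bf y}$. Otherwise no row of $M$ is in
$U\times U'$, and $pM$ is $e{\bf a}_{\bf y}$ or $e{\bf a}'_{\bf y}$. Thus
$(R_{\bf y},S_{\bf y})\in\mathcal{T}_P$.

Finally fix $i\in I$. As $P$ is non-empty and $\kappa$-extensible, it has a member $q$ with domain $\{i\}$.
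The partial function $(a_i,a'_i)\mapsto q(i)$ is in $\mathcal{F}_P$ and violates the unary constraint in
the statement, because $q(i)\in C$. Suppose that an $n$-ary function $f$ satisfies all the
$(R_{\bf y},S_{\bf y})$, and that $f({\bf x})\notin\{e(a_i),e(a'_i)\}$ for some
${\bf x}\in\{a_i,a'_i\}^n$. For $j\in I$, let ${\bf x}_j$ be obtained from ${\bf x}$ by writing $a_j$ for
$a_i$ and $a'_j$ for $a'_i$, and put $s(j)=f({\bf x}_j)$. If $i$ occurs in ${\bf y}$, the matrix with rows
${\bf x}_{{\bf y}(t)}$ has its columns in $R_{\bf y}$, so $s{\bf y}\in S_{\bf y}$. The entry
$s(i)=f({\bf x})$ shows that $s{\bf y}$ is neither $e{\bf a}_{\bf y}$ nor $e{\bf a}'_{\bf y}$. Hence the
restriction of $s$ to any finite set containing $i$ belongs to $P$. So $s$ is an admissible map on $I$,
contrary to $P$ being an obstruction.
\end{proof}

\begin{theorem}\label{main}
Let $A$ and $B$ be non-empty sets and $\kappa$ an infinite cardinal. The following three statements are
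equivalent:
\begin{itemize}
\item[(i)] every $\kappa$-closed set of $A$-to-$B$ constraints is characterized by a set of functions;
\item[(ii)] every $\kappa$-saturated set of $A$-to-$B$ constraints is characterized by a set of functions;
\item[(iii)] $A$ is countable, or $|A|<\kappa$, or $B^A$ is finally $\kappa$-compact.
\end{itemize}
\end{theorem}

\begin{proof}
$(iii)\Rightarrow(i)$: Let $\mathcal{T}$ be $\kappa$-closed. By Theorem~\ref{ext} it is characterized by a
$\kappa$-extensible set $\mathcal{F}$. For each $n$, either $A^n$ is countable or $|A^n|=|A|$, so (iii)
holds with $A^n$ in place of $A$. By Proposition~\ref{pos}, each member of $\mathcal{F}$ extends to an
admissible total function. A constraint is satisfied by a function if and only if it is satisfied by all
its finite restrictions. Hence the admissible total functions characterize $\mathcal{T}$.

$(i)\Rightarrow(ii)$: This follows from Lemma~\ref{sat}.

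$(ii)\Rightarrow(iii)$: Suppose that (iii) fails, and let $P$ be the $\kappa$-obstruction on $(I,C)$ given
by Proposition~\ref{neg}. As $A$ and $B$ are infinite, we may assume that $C$ is a proper subset of $B$,
and we can choose pairwise distinct elements $a_i,a'_i$ of $A$. Let $e$ be constant with value outside $C$.
By Proposition~\ref{transfer}, the set $\mathcal{T}_P$ shows that (ii) fails.
\end{proof}

The case $\kappa>|A|$ of $(iii)\Rightarrow(i)$ is the theorem of Couceiro and Foldes. Since $B^A$ is
compact if and only if $B$ is finite, the case $\kappa=\aleph_0$ of Theorem~\ref{main} gives the exact range
of Pippenger's conditions.

\begin{corollary}
The Galois closed sets of $A$-to-$B$ constraints coincide with the locally closed sets that contain the
equality and empty constraints and are closed under simple minors, relaxations and intersecting
consequents, if and only if $A$ is countable or $B$ is finite.
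\end{corollary}

For finite $B$ all intersections of consequents reduce to finite ones, so local closure is then the only
infinitary condition left, however large $A$ may be. For infinite $B$, finite intersections never suffice.
To see this, take the constraints $(R,S)$ such that $R=\emptyset$ or $S$ contains all but finitely many
constant tuples. They form a locally closed set which is a directed union of Galois closed sets, each
characterized by constant functions. This set contains $(A,B\setminus\{b\})$ for every $b\in B$, but not
$(A,\emptyset)$.

Let $\kappa(A,B)$ be the least infinite cardinal for which the statements of Theorem~\ref{main} hold.
Known facts about powers of discrete spaces allow us to evaluate it further. Recall from \cite{BM} that,
for uncountable $\delta\leq\kappa$, the cardinal $\kappa$ is \emph{$\delta$-strongly compact} if every
$\kappa$-complete filter extends to a $\delta$-complete ultrafilter.

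\begin{corollary}
Let $B$ be infinite.
\begin{itemize}
\item[(a)] If $A$ is uncountable, and either $|B|\geq|A|$ or there is no weakly inaccessible cardinal
$\leq|A|$, then $\kappa(A,B)=|A|^+$; that is, $|A|$ indeterminates are necessary.
\item[(b)] If $|A|$ is weakly compact and $B$ is countable, then $\kappa(A,B)\leq|A|$.
\item[(c)] For $\kappa>|B|$, we have $\kappa(A,B)\leq\kappa$ for all sets $A$ if and only if $\kappa$ is
$|B|^+$-strongly compact.
\end{itemize}
\end{corollary}

\begin{proof}
(a) It is enough to show that $B^A$ is not finally $|A|$-compact. If $|B|\geq|A|$, this holds because $B^A$
projects onto $B$. In the other case $B^A$ contains a closed copy of $\omega^{|A|}$, and Mycielski
\cite{My} proved that $\omega^\lambda$ is not finally $\lambda$-compact for any infinite $\lambda$ below
the first weakly inaccessible cardinal.

(b) If $\lambda$ is weakly compact, then $\omega^\lambda$ is finally $\lambda$-compact
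\cite[Theorem 4.32]{KT}; see also \cite{L}.

(c) Small powers of $B$ are continuous images of larger ones. So (iii) holds for all $A$ if and only if all
powers of $B$ are finally $\kappa$-compact. By a theorem of Usuba \cite[Section 3]{U}, which builds on
\cite{BM}, this is equivalent to $\kappa$ being $|B|^+$-strongly compact.
\end{proof}

For instance, countably many indeterminates suffice for countable $B$ only if $A$ is countable or $B$ is
finite. Some bound independent of $A$ exists for countably infinite $B$ exactly when there is an
$\aleph_1$-strongly compact cardinal.

\section{Closed Sets of Relations}

We now take $A=B$. An operation on $A$ \emph{preserves} a relation $R$ if it satisfies $(R,R)$. For a set
$\mathcal{R}$ of relations on $A$, let $\Inv\Pol\mathcal{R}$ be the set of relations preserved by all
operations that preserve every member of $\mathcal{R}$. Then $\mathcal{R}$ is the set of relations
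preserved by some set of operations if and only if $\Inv\Pol\mathcal{R}=\mathcal{R}$.

The set $\mathcal{R}$ is \emph{locally closed} if it contains $R$ whenever each finite $F\subseteq R$
satisfies $F\subseteq R'\subseteq R$ for some $R'\in\mathcal{R}$. A locally closed set $\mathcal{R}$ is
\emph{$\kappa$-closed} if it contains the equality and the empty relations and is closed under tight minors
with fewer than $\kappa$ indeterminates. It is \emph{$\kappa$-saturated} if it is closed under
intersections of non-empty families of relations of the same arity, and contains $\Inv\Pol\mathcal{R}_0$
for all $\mathcal{R}_0\subseteq\mathcal{R}$ with $|\mathcal{R}_0|<\kappa$.

\begin{theorem}\label{rel}
Let $A$ be a non-empty set and $\kappa$ an infinite cardinal. The following three statements are
equivalent:
\begin{itemize}
\item[(i)] $\Inv\Pol\mathcal{R}=\mathcal{R}$ for every $\kappa$-closed set $\mathcal{R}$ of relations on $A$;
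\item[(ii)] $\Inv\Pol\mathcal{R}=\mathcal{R}$ for every $\kappa$-saturated set $\mathcal{R}$ of relations
on $A$;
\item[(iii)] $A$ is countable or $|A|<\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
$(iii)\Rightarrow(i)$: We use the reduction from the proof of \cite[Theorem 5]{CF}. Let $\mathcal{R}$ be
$\kappa$-closed, and let $\mathcal{T}$ consist of the constraints $(R,S)$ such that each finite
$F\subseteq R$ satisfies $F\subseteq R'\subseteq S$ for some $R'\in\mathcal{R}$. This set is locally closed
and contains the equality and empty constraints. Let $(R,S)$ be a $\kappa$-minor of members $(R_j,S_j)$ of
$\mathcal{T}$ via $H=(h_j)_{j\in J}$, and let $F\subseteq R$ be finite. Extend each ${\bf a}\in F$ to a map
$u_{\bf a}$ with $u_{\bf a}h_j\in R_j$ for all $j$. Choose $R'_j\in\mathcal{R}$ with
$\{u_{\bf a}h_j:{\bf a}\in F\}\subseteq R'_j\subseteq S_j$. The tight minor $R'$ of the $R'_j$ via $H$ is
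in $\mathcal{R}$, and $F\subseteq R'\subseteq S$. So $\mathcal{T}$ is $\kappa$-closed, and by
Theorem~\ref{main} it is characterized by a set of operations. By local closure, $R\in\mathcal{R}$ if and
only if $(R,R)\in\mathcal{T}$. Hence these operations preserve exactly the members of $\mathcal{R}$.

$(i)\Rightarrow(ii)$: The proof of Lemma~\ref{sat}, read for antecedents alone, shows that
$\kappa$-saturated sets of relations are $\kappa$-closed.

$(ii)\Rightarrow(iii)$: Suppose that $\lambda=|A|$ is uncountable and $\kappa\leq\lambda$. Take a
$\lambda$-obstruction $P$ on $(I,C)$ from Lemma~\ref{diag}. We may choose $C$, $U$ and $U'$ as pairwise
disjoint subsets of $A$ and let $e$ be the identity map. Put
\begin{displaymath}
\mathcal{R}=\{R:(R,R)\in\mathcal{T}_P\}.
\end{displaymath}
By Proposition~\ref{transfer}, $\mathcal{T}_P$ is $\lambda$-saturated. It is therefore locally closed and
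closed under relaxations and intersecting consequents, so $\mathcal{R}$ is locally closed and closed under
intersections. Moreover, $R\in\Inv\Pol\mathcal{R}_0$ means that $(R,R)\in\overline{\mathcal{T}_0}$ for
$\mathcal{T}_0=\{(R',R'):R'\in\mathcal{R}_0\}$. Thus $\mathcal{R}$ is $\lambda$-saturated, and hence
$\kappa$-saturated.

Each $S_{\bf y}$ belongs to $\mathcal{R}$. Indeed, it consists of ${\bf a}_{\bf y}$, ${\bf a}'_{\bf y}$ and
tuples with entries in $C$. If $p\in\mathcal{F}_P$ is defined on the rows of $M\prec S_{\bf y}$, then either
$M=({\bf a}_{\bf y}\,{\bf a}'_{\bf y})$ and $pM=p^*{\bf y}\in S_{\bf y}$, or no row of $M$ is in
$U\times U'$ and $pM$ is the first column of $M$. Since $R_{\bf y}\subseteq S_{\bf y}$, an operation that
preserves all members of $\mathcal{R}$ satisfies all the $(R_{\bf y},S_{\bf y})$. By
Proposition~\ref{transfer}, each unary relation $\{a_i,a'_i\}$ lies in $\Inv\Pol\mathcal{R}$ but not in
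$\mathcal{R}$. So (ii) fails.
\end{proof}

We claim no novelty for the implication $(iii)\Rightarrow(i)$. For $|A|<\kappa$ it is the theorem of
Szab\'o \cite{Sz} and P\"oschel \cite{Po1,Po2} in the form of \cite[Theorem 5]{CF}, and for countable $A$ it
rests on the classical extension argument. The implication $(ii)\Rightarrow(iii)$ shows that on an
uncountable set their theorem cannot be improved by lowering the number of indeterminates, nor by using
other rules with fewer than $|A|$ premises besides local closure and intersection.

The idea of testing all rules at once, by a directed union of Galois closed sets that is closed under
arbitrary intersections, is due to B\"orner, Goldstern and Shelah \cite{BGS}. They carried it out for
automorphisms and finitary rules, on a set of size $\aleph_1$, by a model-theoretic construction.
Theorem~\ref{rel} gives a counterpart of their example for operations on every uncountable set. It also
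shows that their positive result, on rules with countably many premises, has no counterpart for operations
once $|A|>\aleph_0$.

\end{document}
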